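\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bL}{\bar L}
\newcommand{\Gs}{\Gamma_s}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\tGc}{\tilde\Gamma_c}
\newcommand{\Gr}{\Gamma_{\mathrm{red}}}

\begin{document}

\title{Integrability and reduction of prequantization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

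\begin{abstract}
A prequantizable Dirac manifold $P$ carries circle bundles $Q$ with Jacobi-Dirac structures. Using vanishing cycles on $P$, we determine exactly when $Q$ is integrable, and exactly when the $S^1$ reduction of its groupoid is the precontact groupoid of $P$. If $P$ is integrable, and either $P$ is compact or its source simply connected presymplectic groupoid is Hausdorff, then every $Q$ is integrable and reduction yields the prequantization of that groupoid. Three-dimensional Poisson examples show that the reduction theorem of Zambon and Zhu fails without a further hypothesis, and that an integrable prequantizable $P$ may have no integrable $Q$ at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The prequantization circle bundle of an integral symplectic manifold has two counterparts for a Dirac manifold $(P,L)$:
\begin{itemize}
\item a circle bundle $Q\to P$ with a Jacobi-Dirac structure $\bL$, built from a connection and a vector field $A$ on $P$ \cite{WZ};
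\item a circle bundle $\tGc(P)$ over the presymplectic groupoid $\Gs(P)$, which is the quotient by $\ZZ$ of the precontact groupoid $\Gc(P)$ \cite{WX,CZ,ZZ}.
\end{itemize}
The main theorem of Zambon and Zhu \cite[Thms.~4.2 and 4.9]{ZZ} links them. It asserts that, if both $L$ and $\bL$ are integrable, then the reduction $\Gc(Q)/\!/_0S^1$ of the groupoid of $Q$ is $\Gc(P)$. Whether $Q$ inherits integrability from $P$ is left open there \cite[Remark~2.14]{ZZ}.

In this paper we drop both integrability assumptions and settle both matters. The answers involve a normal subgroupoid $\cV_c\subset\Gc(P)$, generated by pushing null-homotopic loops along the local flow of $A$.
\begin{itemize}
\item $Q$ is integrable if and only if $\Gc(P)$ is smooth and $\cV_c$ is discrete. The identity component of $\Gc(Q)/\!/_0S^1$ is then $\Gc(P)/\cV_c$, and we also compute the components of the source fibers (Thm.~\ref{main}).
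\item If $\Gs(P)$ or $\Gc(P)$ is a Hausdorff Lie groupoid, then every $Q$ is integrable, whether or not $A$ is complete (Thm.~\ref{haus}). A version of this holds for general free circle actions (Thm.~\ref{circle}).
\item If $A$ is complete and $\Gc(P)$ is smooth, then $Q$ is integrable, the conclusion of \cite{ZZ} holds, and $\Gc(Q)$ is given by an explicit formula (Thm.~\ref{complete}).
\item All the obstructions occur for Poisson $3$-manifolds, where no choice of $Q$ avoids them (Subsection~\ref{examples}).
\end{itemize}
In particular the theorem of \cite{ZZ} is not correct as stated. The proof of \cite[Thm.~4.9(2)]{ZZ} deforms paths by an ordinary differential equation whose solutions need not exist up to time $1$. Cor.~\ref{exact} gives the exact range in which the conclusion holds. Our proofs use only the infinitesimal results of \cite{ZZ}.

The closest later work is that of Fernandes, Ortega and Ratiu \cite{FOR} on free Poisson actions. They showed that integration need not commute with reduction, and described the obstruction as the kernel of a map between groupoids of paths. For circle actions we compute this kernel from the quotient, which also lets us pass integrability from the quotient to the total space. Semidirect products and extensions of Lie algebroids were integrated by Moerdijk and Mr\v cun \cite{MM}, for actions on foliations or under compactness assumptions, and by Brahic \cite{Br} and Brahic and Zhu \cite{BZ}, given a complete connection. The groupoid structure in Thm.~\ref{complete} is an instance of the latter theory. Our main tool in the incomplete case, Thm.~\ref{kernel}, adapts to Lie algebroids the disc argument by which Novikov \cite{No} finds vanishing cycles in foliations. For the relation between vanishing cycles and the Hausdorff property see del Hoyo and L\'opez Garcia \cite{dHL}.

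In Section~\ref{setup} we present $\bL/S^1$ as a one-dimensional extension of the Lie algebroid of $\Gc(P)$. Section~\ref{vanishing} treats such extensions in general. In Section~\ref{groupoids} we apply the results to prequantization spaces and give the examples. An appendix collects some formulas on precontact groupoids.

\medskip
\textbf{Notation:} We put $S^1=\RR/\ZZ$ and $I=[0,1]$. Anchors are denoted by $\rho$, and source and target maps by $\bs$ and $\bt$. The arrow space of a Lie groupoid may be non-Hausdorff; its base and source fibers are Hausdorff. We write ``s.s.c.'' when the source fibers are connected and simply connected. The identity component $\Gamma^0$ of $\Gamma$ is the union of the components of the units in the source fibers. A section $v$ of the Lie algebroid of $\Gamma$ defines a right invariant vector field $v^R$.

\section{The Lie algebroid of a prequantization space}\label{setup}

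Here we recall the construction of $\bL$, divide it by the circle action, and list the facts on integration that will be needed.

\subsection{The quotient of $\bL$ by the circle}\label{quotient}

A \emph{Jacobi-Dirac structure} on $Q$ is a subbundle of $(TQ\times\RR)\oplus(T^*Q\times\RR)$ which is maximal isotropic for the quadratic form $(X,f)\oplus(\xi,g)\mapsto\xi(X)+fg$ and closed under the extended Courant bracket. For sections $(X_i,f_i)\oplus(\xi_i,g_i)$, $i=1,2$, the four components of this bracket are
\begin{equation}\label{bracket}
\begin{gathered}
{}[X_1,X_2],\qquad X_1f_2-X_2f_1,\\
\begin{aligned}
\cL_{X_1}\xi_2-\cL_{X_2}\xi_1&+\tfrac12d\big(\xi_1(X_2)-\xi_2(X_1)\big)+f_1\xi_2-f_2\xi_1\\
&+\tfrac12(g_2df_1-g_1df_2-f_1dg_2+f_2dg_1),
\end{aligned}\\
X_1g_2-X_2g_1+\tfrac12\big(\xi_1(X_2)-\xi_2(X_1)-f_2g_1+f_1g_2\big).
\end{gathered}
\end{equation}
A Jacobi-Dirac structure is a Lie algebroid, and $\psi:(X,f)\oplus(\xi,g)\mapsto f$ is a $1$-cocycle on it.

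A Dirac structure $L\subset TP\oplus T^*P$ defines the Jacobi-Dirac structure $L^c$ consisting of all $(X,0)\oplus(\xi,g)$ with $X\oplus\xi\in L$. We write these elements as $(X,\xi,g)$. The section $\zeta=(0,0,1)$ is central, and $L^c/\RR\zeta=L$. The $2$-cocycle of this central extension is $\Upsilon(X_1\oplus\xi_1,X_2\oplus\xi_2)=\xi_1(X_2)$.

Following \cite{WZ}, a \emph{prequantization} of $(P,L)$ is given by a principal circle bundle $\pi:Q\to P$, a connection form $\sigma$ with $d\sigma=\pi^*\Omega$, and a section $\beta$ of $L^*$ such that
\begin{equation}\label{preq}
\rho^*\Omega=\Upsilon+d_L\beta .
\end{equation}
One can write $\beta(X\oplus\xi)=\alpha(X)+\xi(A)$, with a vector field $A$ and a $1$-form $\alpha$ satisfying $\alpha(A)=0$. Let $E$ generate the circle action and let $X^H$ denote the horizontal lift of $X$. The $S^1$-invariant Jacobi-Dirac structure $\bL$ on $Q$ is spanned by the elements
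\begin{equation}\label{lift}
\big(X^H+(\beta(X\oplus\xi)-g)E,\,0\big)\oplus(\pi^*\xi,g),\qquad (X,\xi,g)\in L^c,
\end{equation}
and by the section
\[
Y=(-A^H,1)\oplus(\sigma-\pi^*\alpha,0).
\]

Let $B=\bL/S^1$ be the Lie algebroid over $P$ whose sections are the invariant sections of $\bL$. By \cite[Thm.~2.11]{ZZ}, formula \eqref{lift} embeds $L^c$ in $B$ as a Lie subalgebroid. Thus
\[
L^c=\ker\psi\subset B,\qquad \psi(Y)=1,\qquad \rho(Y)=-A.
\]
The form $\sigma-\pi^*\alpha$ takes the value $\xi(A)-g$ on the tangent vector in \eqref{lift}. Substituting this in \eqref{bracket} gives the remaining brackets of $B$:
\begin{equation}\label{derivation}
[Y,(X,\xi,g)]=\big(-[A,X],\ \xi-\cL_A\xi-i_X(\Omega-d\alpha),\ \xi(A)-Ag\big).
\end{equation}
In particular $\zeta$ is central in $B$. So $\psi$ and $Y$ descend to the Lie algebroid $B/\RR\zeta$, in which the kernel of $\psi$ is $L$.

\subsection{Paths and integration}\label{paths}

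Let $B\to M$ be any Lie algebroid. A \emph{$B$-path} is a morphism $a\,ds:TI\to B$, and it is a \emph{$B$-loop} if its base path is closed. A homotopy is a morphism $TI^2\to B$ which vanishes on vectors tangent to the sides $s=0,1$. The homotopy classes $[a]$ form a topological groupoid $\cG(B)$. A morphism $TW\to B$ induces a morphism from the fundamental groupoid of $W$ to $\cG(B)$.

The \emph{monodromy group} $N_x(B)$ consists of the central elements of the Lie algebra $\ker\rho_x$ which are null-homotopic as constant paths. We use the following results of Crainic and Fernandes \cite[Thm.~4.1 and Lemma~3.6]{CF}.
\begin{itemize}
\item $B$ is integrable if and only if some neighborhood of the zero section contains no non-zero element of any $N_x(B)$. In that case $\cG(B)$ is the s.s.c.\ Lie groupoid of $B$, and the class of a constant path $v\in\ker\rho_x$ is $\exp v$.
\item Suppose that, over an orbit $F$, $B$ is the central extension of $TF$ by a closed $\RR^m$-valued $2$-form. Then the monodromy groups along $F$ consist of the periods of this form on $\pi_2(F)$.
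\end{itemize}
We write $\Gs(P)=\cG(L)$, $\Gc(P)=\cG(L^c)$ and $\Gc(Q)=\cG(\bL)$. The last two, when smooth, are precontact groupoids (see Appendix~\ref{app}).

\begin{lemma}\label{descent}
Let $S^1$ act by automorphisms on a Lie algebroid $\bL\to Q$, freely on $Q$, and let $B=\bL/S^1$. Then $\cG(B)$ acts on $Q$, and $\cG(\bL)=\cG(B)\ltimes Q$. Moreover $\bL$ is integrable if and only if $B$ is.
\end{lemma}

\begin{proof}
The anchor of $\bL$ induces a morphism $B\to TQ/S^1$. So a morphism $TW\to B$ with base map $\gamma$ defines a flat connection on $\gamma^*Q$, whose parallel sections are its lifts to $\bL$. Hence paths and homotopies lift uniquely from any initial point, which proves the first assertion. If $B$ is integrable, the action integrates $B\to TQ/S^1$ and is smooth, and the action groupoid integrates $\bL$. If $\bL$ is integrable, then $S^1$ acts smoothly on $\cG(\bL)$ and the quotient is a Lie groupoid \cite[Thm.~3.6 and Lemma~2.1]{MM}, with Lie algebroid $B$.
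\end{proof}

\section{Vanishing cycles and kernels of cocycles}\label{vanishing}

In this section $B\to M$ is any Lie algebroid, $\psi$ is a nowhere vanishing $1$-cocycle on $B$, and $Y$ is a section with $\psi(Y)=1$. We compare $B$ with its subalgebroid $C=\ker\psi$ through the groupoid morphisms
\[
\cG(C)\xrightarrow{\ \iota\ }\cG(B)\xrightarrow{\ c\ }\RR,\qquad c[a]=\int_0^1\psi(a(s))\,ds .
\]
Here $\iota$ is induced by the inclusion, and $c$ is well defined by Stokes' theorem.

\subsection{The vanishing subgroupoid}

Let $\phi_t$ be the local flow of $\rho(Y)$. The derivation $[Y,\cdot]$ generates Lie algebroid isomorphisms $\Phi_t$, which cover $\phi_t$ and are defined over its whole domain. For a section $v$, the sections $v_t=\Phi_t\circ v\circ\phi_{-t}$ satisfy $\partial_tv_t=-[Y,v_t]$. Since $\cL_Y\psi=0$, the maps $\Phi_t$ preserve $\psi$, and hence $C$.

\begin{defi}\label{defV}
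A \emph{normal subgroupoid} $\cN\subset\cG(C)$ is a conjugation invariant family of subgroups of the isotropy groups. It is \emph{saturated} if
\[
[a]\in\cN\ \Longrightarrow\ [\Phi_ta]\in\cN
\]
for every $C$-loop $a$ and every $t$ such that $\phi_t$ is defined on the base loop of $a$. The \emph{vanishing subgroupoid} $\cV$ is the smallest saturated normal subgroupoid. We call $\cV$ \emph{trivial} if it consists of units, and \emph{discrete} if the units form an open subset of $\cV$.
\end{defi}

The definition involves only $C$ and the derivation $[Y,\cdot]$ of $C$. The subgroupoid $\cV$ can be non-trivial because $\phi_t$ may be defined on a null-homotopic loop without being defined on any of its null-homotopies.

Let $\epsilon(t,x)\in\cG(B)$ be the class of the path $s\mapsto tY(\phi_{st}x)$. It is an arrow from $x$ to $\phi_tx$, and $c(\epsilon(t,x))=t$.

\begin{lemma}\label{gauge}
Let $F:TW\to B$ be a morphism with base map $\gamma$. Let $u$ be a function on $W$ such that $\phi_{u(p)}\gamma(p)$ is defined for all $p\in W$. Then
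\[
F^u=\Phi_u\circ F+du\otimes Y
\]
is a morphism $TW\to B$, and $(F^u)^*\psi=F^*\psi+du$. For a $B$-path $a$ we have, in $\cG(B)$,
\begin{equation}\label{conj}
[a^u]=\epsilon(u(1),\gamma(1))\,[a]\,\epsilon(u(0),\gamma(0))^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Restrict the product Lie algebroid $T\RR\times B$ to the domain of the flow, and put $\Xi(r\partial_t,v)=(r\partial_t,\Phi_tv+rY)$. This map covers the open embedding $(t,x)\mapsto(t,\phi_tx)$ and respects anchors. It takes the sections $\partial_t$ and $v\in\Gamma(B)$ to $\partial_t+Y$ and $v_t$. Since $[\partial_t+Y,v_t]=0$ and $[v_t,v'_t]=[v,v']_t$, it is a morphism. Hence so is $F^u=\mathrm{pr}_B\circ\Xi\circ(du,F)$. The formula for $(F^u)^*\psi$ is immediate.

Now apply this to the morphism $a(s)\,ds$ on the square with coordinates $(s,r)$, and to the function $r\,u(s)$. The four sides of the resulting square represent the four arrows in \eqref{conj}.
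\end{proof}

\begin{thm}\label{kernel}
The kernel of $\iota:\cG(C)\to\cG(B)$ is $\cV$. In particular $\cV$ does not depend on $Y$.
\end{thm}

\begin{proof}
The kernel is a normal subgroupoid, and it is saturated by \eqref{conj} with $u$ constant. So it contains $\cV$.

Conversely, let $a$ be a $C$-loop which is null-homotopic in $B$. There is a morphism $F:TI^2\to B$ which restricts to $a$ on one side of the square and to zero paths on the others. The form $F^*\psi$ is closed and pulls back to zero on the boundary. Hence $F^*\psi=dh$ with $h=0$ on $\partial I^2$.

By compactness there is $\delta>0$ such that $\phi_t$ is defined on the image of the base map of $F$ for $|t|\le\delta$. By Sard's theorem we can choose non-zero regular values $t_0<\dots<t_m$ of $h$ with
\[
t_0<\min h,\qquad t_m>\max h,\qquad t_{i+1}-t_i<\delta .
\]
The sets $h^{-1}(t_i)$ consist of finitely many disjoint circles in the interior of the square. We call these circles, and also $\partial I^2$, \emph{level curves}. On a level curve $\kappa$ the function $h$ is constant, so $F|_\kappa$ takes values in $C$. It defines an element $[F|_\kappa]\in\cG(C)$ up to conjugation and inversion. We prove that $[F|_\kappa]\in\cV$, by induction on the number of level curves strictly inside $\kappa$.

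Let $\kappa_1,\dots,\kappa_l$, with $l\ge0$, be the outermost level curves strictly inside $\kappa$. The closed region $W$ between them and $\kappa$ is a disc with $l$ holes. Its interior is connected and meets no level curve, so $h(W)\subset[t_i,t_{i+1}]$ for some $i$. Therefore $u=h(\kappa)-h$ satisfies $|u|<\delta$ on $W$. By Lemma~\ref{gauge}, $F^u$ is a morphism $TW\to C$.

On $\kappa_j$ the function $u$ is a constant $u_j$, so $F^u|_{\kappa_j}=\Phi_{u_j}F|_{\kappa_j}$. By the inductive hypothesis and saturation, $[F^u|_{\kappa_j}]\in\cV$. In the fundamental groupoid of $W$, the loop $\kappa$ is a product of conjugates of the loops $\kappa_j^{\pm1}$; the product is empty if $l=0$. Since $\cV$ is normal, $[F^u|_\kappa]\in\cV$. But $u=0$ on $\kappa$, so $F^u|_\kappa=F|_\kappa$. This completes the induction, and the case $\kappa=\partial I^2$ gives $[a]\in\cV$.
\end{proof}

\subsection{Integrability and the zero level set}

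\begin{thm}\label{criterion}
$B$ is integrable if and only if $C$ is integrable and $\cV$ is discrete. In that case $\cH=c^{-1}(0)$ is a Lie subgroupoid of $\cG(B)$ integrating $C$, and $\iota:\cG(C)\to\cH^0$ is a surjective local diffeomorphism with kernel $\cV$.
\end{thm}

\begin{proof}
Let $B$ be integrable. Since $Y^R(c)=1$, the map $(\bs,c)$ is a submersion. So $\cH$ is a Lie subgroupoid, with Lie algebroid $C$. The morphism $\iota$ integrates the identity of $C$. It is therefore a local diffeomorphism onto $\cH^0$, and a covering map on each source fiber. Being injective near each unit, it has discrete kernel, and this kernel is $\cV$ by Thm.~\ref{kernel}.

Conversely, let $C$ be integrable, and let $U\subset\cG(C)$ be an open set with $U\cap\cV=M$. The exponential map of a connection on $C$ is a local diffeomorphism along the zero section, and it extends the exponential maps of the isotropy Lie algebras. So the zero section has a neighborhood $U'\subset C$ such that $\exp v\in U\setminus M$ for all non-zero $v\in U'\cap\ker\rho$.

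Now take $v\in N_x(B)$. Then $\psi(v)=c[v]=0$, so $v\in C$, and $\exp v\in\ker\iota=\cV$. Hence $v=0$ or $v\notin U'$. The neighborhood $U'\cup(B\setminus C)$ of the zero section of $B$ thus satisfies the criterion of \cite{CF}.
\end{proof}

\begin{prop}\label{components}
Let $B$ be integrable. Let $O$ be the orbit of $B$ through $x$, and put $\cH_x=\cH\cap\bs^{-1}(x)$.
\begin{enumerate}
\item If $\rho(Y_x)\in\rho(C_x)$, then $\cH_x$ is connected and simply connected.
\item Otherwise $\psi|_O=\rho^*\lambda$ for a closed $1$-form $\lambda$ on $O$. Let $h_O$ be a primitive of $\lambda$ on the universal cover $\tilde O$. The components of $\cH_x$ are in bijection with those of the level set of $h_O$ through a lift of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1) there is $v\in\ker\rho_x$ with $\psi(v)=1$. Then $(g,t)\mapsto g\exp(tv)$ is a diffeomorphism $\cH_x\times\RR\to\bs^{-1}(x)$, and the claim follows.

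In case (2), $\psi$ vanishes on $\ker\rho_x$, so $c$ vanishes on the identity component $G^0$ of the isotropy group of $\cG(B)$ at $x$. By conjugation the same holds at each point of $O$. Hence $\psi|_O=\rho^*\lambda$, and $\lambda$ is closed because $\psi$ is. Since $\bs^{-1}(x)$ is simply connected, $\bs^{-1}(x)/G^0$ is the universal cover of $O$. The function $c$ descends to a primitive of $\lambda$ on it. So $\cH_x$ is a bundle with connected fiber $G^0$ over the level set in question.
\end{proof}

\subsection{Two cases without vanishing cycles}

\begin{prop}\label{novc}
If $C$ is integrable and $\cG(C)$ is Hausdorff, then $\cV$ is trivial. Hence $B$ is integrable and $\iota$ is injective.
\end{prop}

\begin{proof}
We show that the subgroupoid of units is saturated. Let $a$ be a null-homotopic $C$-loop. The times $t$ for which $\Phi_ta$ is defined form an open interval, on which $t\mapsto[\Phi_ta]$ is continuous. The set of times at which $[\Phi_ta]$ is a unit contains $0$. It is closed, because the units of a Hausdorff Lie groupoid form a closed set. It is open, because a null-homotopy has compact base, so the flow can be applied to it for a short time. Hence it is the whole interval.
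\end{proof}

The next statement is a special case of the theory in \cite{Br,BZ}. We include a short proof.

\begin{prop}\label{semidirect}
If $\rho(Y)$ is complete, then $\cV$ is trivial, and
\[
\RR\times\cG(C)\to\cG(B),\qquad (t,g)\mapsto\epsilon(t,\bt(g))\,\iota(g),
\]
is a groupoid isomorphism for the product $(t',g')(t,g)=(t'+t,\Phi_{-t}(g')g)$. If $C$ is integrable, this map is a diffeomorphism taking $\partial_t$ to $Y^R$.
\end{prop}

\begin{proof}
Each $\Phi_t$ is an automorphism of $C$, so the units form a saturated subgroupoid. Thus $\iota$ is injective, and so is our map, because $c$ recovers $t$. Given a $B$-path $a$, put $u(s)=-\int_0^s\psi(a)$. Then $a^u$ is a $C$-path, and \eqref{conj} shows that $[a]$ is the image of $(c[a],[a^u])$. The product formula is \eqref{conj} with $u$ constant.

If $C$ is integrable, then $\iota:\cG(C)\to\cH$ is a diffeomorphism by Thm.~\ref{criterion}. Our map is then given by the flow of $Y^R$, which is transverse to $\cH$.
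\end{proof}

\section{Integrating and reducing prequantization spaces}\label{groupoids}

We now return to Jacobi-Dirac structures. We first identify the reduced groupoid with the groupoid $\cH$ of the last section and deduce the main theorem. Then we treat the Hausdorff and complete cases and general circle actions, and finish with examples.

\subsection{The reduced groupoid}

Let $S^1$ act freely on a Jacobi-Dirac manifold $(Q,\bL)$, preserving $\bL$. On $B=\bL/S^1$ define
\[
j\big((X,f)\oplus(\xi,g)\big)=\xi(E).
\]
Assume that $(E,0)\oplus(0,0)$ lies in no fiber of $\bL$. By maximal isotropy this says that $j$ vanishes nowhere. By \cite[Prop.~3.2]{ZZ}, $C=\ker j$ is a subalgebroid of $B$, naturally isomorphic to the push-forward Jacobi-Dirac structure $\pi_\star\bL$ on $Q/S^1$. For a prequantization, \eqref{lift} and the definition of $Y$ show that $j=\psi$ and $C=L^c$.

Suppose that $\bL$ is integrable, with precontact groupoid $(\Gc(Q),\theta_\Gamma,f_\Gamma)$. The induced circle action on $\Gc(Q)$ preserves $\theta_\Gamma$ and $f_\Gamma$, by the uniqueness in Lemma~\ref{IM}. Let $E_\Gamma$ be its generator and $J=\theta_\Gamma(E_\Gamma)$ its moment map. Then $\theta_\Gamma$ and $f_\Gamma$ descend to
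\[
\Gr=\Gc(Q)/\!/_0S^1=J^{-1}(0)/S^1 .
\]

\begin{lemma}\label{moment}
$\Gr$ is a Lie subgroupoid of $\cG(B)$ integrating $C$. The morphism $\iota:\cG(C)\to\Gr^0$ pulls the reduced $1$-form and function back to those of $\cG(C)$. For a prequantization, $J=1-f_\Gamma$ and $\Gr=\cH$.
\end{lemma}

\begin{proof}
An invariant section $v$ of $\bL$ satisfies $[E_\Gamma,v^R]=0$. By \eqref{eqIM},
\[
v^R(J)=(\cL_{v^R}\theta_\Gamma)(E_\Gamma)=-f_\Gamma\,\bt^*j(v).
\]
So $(\bs,J)$ is a submersion. Multiplicativity of $\theta_\Gamma$ gives $J(gg')=J(g)f_\Gamma(g')+J(g')$. Hence $J^{-1}(0)$ is an invariant Lie subgroupoid, and its quotient has Lie algebroid $\ker j$. For sections of $C$ the equations \eqref{eqIM} descend to $\Gr$, and they determine the $1$-form and the function of $\cG(C)$.

Finally suppose $j=\psi$. Then $v^R(J+f_\Gamma)=0$ for all invariant $v$, and $J+f_\Gamma=1$ on the units. So $J=1-f_\Gamma$, as found in \cite{ZZ}. By \eqref{eqIM}, $f_\Gamma$ is the pullback of $e^c$, so $\Gr=c^{-1}(0)$.
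\end{proof}

\subsection{The main theorem}

Fix a prequantization $(Q,\bL)$ of $(P,L)$. Applying Def.~\ref{defV} to $L^c\subset B$ and to $L\subset B/\RR\zeta$ gives vanishing subgroupoids
\[
\cV_c\subset\Gc(P),\qquad \cV_s\subset\Gs(P).
\]
Both are defined on $P$, by the derivation \eqref{derivation}. Let $\tau:\Gc(P)\to\Gs(P)$ be induced by $L^c\to L$. The groupoid $\Gc(P)$ acts on $Q$ through $\cG(B)$. When it is smooth we denote its $1$-form by $\theta_P$.

Part (1) of the next lemma is a concrete form of a known fact \cite{BCZ,CZ,ZZ}.

\begin{lemma}\label{chi}
Suppose that $L$ is integrable.
\begin{enumerate}
\item $L^c$ is integrable, and the morphism
\[
\chi:\Gc(P)\to\tGc(P):=(Q\times_P\Gs(P)\times_PQ)/S^1,\qquad g\mapsto[gq,\tau(g),q],
\]
is a surjective local diffeomorphism with kernel $\exp(\ZZ\zeta)$. The form $\theta_P$ descends, and makes $\tGc(P)$ the prequantization of $\Gs(P)$.
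\item $\tau(\cV_c)=\cV_s$. Moreover $\cV_c\subset\ker\chi$ if and only if $\cV_s$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lie algebroid of $\tGc(P)$ is $L\times_{TP}(TQ/S^1)$. The natural morphism to it from $L^c$ covers the identity of $L$ and sends $\zeta$ to $(0,-E)$, so it is an isomorphism. It is integrated by $\chi$. Each source fiber of $\tGc(P)$ is a circle bundle over a source fiber of $\Gs(P)$. So it is connected, and its fundamental group is generated by the circle. This gives the kernel of $\chi$, and also $\ker\tau=\exp(\RR\zeta)$.

By \eqref{eqIM}, $\theta_P(\zeta^R)=1$ and $i_{v^R}d\theta_P=-\bt^*\xi$ for $v=(X,\xi,g)$. So $\theta_P$ descends to a multiplicative connection form, whose curvature is the presymplectic form of $\Gs(P)$.

(2) The projection $L^c\to L$ commutes with $\Phi_t$. So $\tau^{-1}(\cV_s)$ is normal and saturated, and $\tau(\cV_c)\subset\cV_s$. For the other inclusion it suffices to show that the normal subgroupoid $\tau(\cV_c)$ is saturated. Let $a$ be an $L$-loop with $[a]=\tau(g)$, where $g\in\cV_c$, and lift it to an $L^c$-loop $\tilde a$. Since $\zeta$ is central, $[\tilde a+r\zeta]=\exp(r\zeta)[\tilde a]$ for $r\in\RR$. So we can choose the lift with $[\tilde a]=g$. As $a$ and $\tilde a$ have the same base loop, $[\Phi_ta]=\tau[\Phi_t\tilde a]$ lies in $\tau(\cV_c)$ whenever it is defined.

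Finally, $\cV_c$ acts trivially on $Q$ by Thm.~\ref{kernel}. So for $g\in\cV_c$, the arrow $\chi(g)$ is a unit if and only if $\tau(g)$ is.
\end{proof}

The orbits $O$ of $B$ are the leaves of the singular distribution $\rho(L)+\RR A$ on $P$. In case (2) of Prop.~\ref{components}, $\lambda$ is the $1$-form on $O$ that vanishes on the presymplectic leaves and has $\lambda(A)=-1$. We call such orbits \emph{transverse}, and we keep the notation $h_O:\tilde O\to\RR$ for a primitive of $\lambda$.

\begin{thm}\label{main}
Let $(Q,\bL)$ be any prequantization of a Dirac manifold $(P,L)$. Then $\bL$ is integrable if and only if $L^c$ is integrable and $\cV_c$ is discrete. In that case $\Gr=\Gc(Q)/\!/_0S^1$ has the following properties.
\begin{enumerate}
\item $\Gr^0\cong\Gc(P)/\cV_c$ as precontact groupoids.
\item If $A(x)$ is tangent to the presymplectic leaf through $x$, the source fiber of $\Gr$ at $x$ is connected and simply connected. Otherwise $x$ lies in a transverse orbit $O$, and the components of this fiber are in bijection with those of the level set of $h_O$ through a lift of $x$.
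\item Suppose that $L$ is integrable. Then $\chi$ factors through $\Gr^0$, so that $\Gr^0/\ZZ$ is the prequantization of $\Gs(P)$, if and only if $\cV_s$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{descent}, $\bL$ is integrable if and only if $B$ is, so the criterion follows from Thm.~\ref{criterion}. By Lemma~\ref{moment}, $\Gr=\cH$ and $\iota$ preserves the precontact structures. Hence (1) follows from Thm.~\ref{criterion}, and (2) from Prop.~\ref{components}. Statement (3) follows from (1) and Lemma~\ref{chi}.
\end{proof}

\begin{cor}\label{exact}
Let $L^c$ be integrable. Then the statement ``$\bL$ is integrable and $\Gc(Q)/\!/_0S^1\cong\Gc(P)$'' holds if and only if both of the following do:
\begin{enumerate}
\item[(i)] if $a$ is a null-homotopic $L^c$-loop, then so is $\Phi_ta$ whenever it is defined;
\item[(ii)] for each transverse orbit $O$, the level sets of $h_O$ are connected.
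\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) says that $\cV_c$ is trivial, so it implies that $\bL$ is integrable. When $\bL$ is integrable, $\Gr\cong\Gc(P)$ exactly when $\Gr$ is s.s.c. By Thm.~\ref{main} this amounts to (i) and (ii).
\end{proof}

\subsection{The Hausdorff case and the complete case}

\begin{thm}\label{haus}
Let $(P,L)$ be a Dirac manifold.
\begin{enumerate}
\item If $\Gs(P)$ is a Hausdorff Lie groupoid, then every prequantization $Q$ is integrable, and $(\Gc(Q)/\!/_0S^1)^0/\ZZ$ is the prequantization of $\Gs(P)$.
\item If $\Gc(P)$ is a Hausdorff Lie groupoid, then every prequantization $Q$ is integrable, and $(\Gc(Q)/\!/_0S^1)^0\cong\Gc(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), $\cV_s$ is trivial by Prop.~\ref{novc}. By Lemma~\ref{chi}, $L^c$ is integrable and $\cV_c\subset\ker\chi$. Since $\chi$ is a local diffeomorphism, $\cV_c$ is discrete. In case (2), $\cV_c$ is trivial by Prop.~\ref{novc}. In both cases Thm.~\ref{main} applies.
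\end{proof}

\begin{thm}\label{complete}
Suppose that $A$ is complete, as it is when $P$ is compact. Then $\bL$ is integrable if and only if $L^c$ is, and in that case $\Gc(Q)/\!/_0S^1\cong\Gc(P)$. More precisely, let $\bar\phi_t$ be the flow of $-A^H$, and put $\mu(g,q)=gq$. Then $\Gc(Q)=\RR\times(\Gc(P)\times_PQ)$, with
\begin{gather*}
\bs(t,g,q)=q,\qquad \bt(t,g,q)=\bar\phi_t(gq),\\
(t',g',q')(t,g,q)=(t'+t,\Phi_{-t}(g')g,q),\\
f_\Gamma=e^t,\qquad
\theta_\Gamma=\theta_P-\int_0^te^r\,\mu^*\bar\phi_r^*(\sigma-\pi^*\alpha)\,dr .
\end{gather*}
\end{thm}

\begin{proof}
Everything except the formula for $\theta_\Gamma$ follows from Prop.~\ref{semidirect}, Thm.~\ref{main} and Lemmas~\ref{descent} and~\ref{moment}. These also show that $Y^R=\partial_t$, and that $\theta_\Gamma$ restricts to $\theta_P$ on $\{t=0\}$. By \eqref{eqIM}, $\theta_\Gamma(\partial_t)=0$ and
\[
\cL_{\partial_t}\theta_\Gamma=-e^t\,\bt^*(\sigma-\pi^*\alpha)=-e^t\mu^*\bar\phi_t^*(\sigma-\pi^*\alpha).
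\]
The second equality holds because $\sigma-\pi^*\alpha$ vanishes on $A^H$. Now integrate in $t$.
\end{proof}

\subsection{General circle actions}

Thm.~\ref{haus}(2) does not need $Q$ to be a prequantization.

\begin{thm}\label{circle}
Let $S^1$ act freely on a Jacobi-Dirac manifold $(Q,\bL)$, preserving $\bL$, with $(E,0)\oplus(0,0)$ in no fiber of $\bL$. Suppose that $\cG(\pi_\star\bL)$ is a Hausdorff Lie groupoid. Then $\bL$ is integrable, and $(\Gc(Q)/\!/_0S^1)^0\cong\cG(\pi_\star\bL)$ as precontact groupoids.
\end{thm}

\begin{proof}
Put $P=Q/S^1$, $B=\bL/S^1$ and $C=\ker j$. Evaluating the third component of \eqref{bracket} on $E$, for invariant sections, gives $d_Bj=-\psi\wedge j$. Let $B$ act on $P\times\RR$ by $v\mapsto\rho(v)+\psi(v)\partial_t$, and let $B'$ be the action algebroid. Then $e^tj$ is a nowhere vanishing cocycle on $B'$. Its kernel $C'$ is the action algebroid of $C$. Paths and homotopies lift uniquely, so
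\[
\cG(B')=\cG(B)\ltimes(P\times\RR),\qquad \cG(C')=\cG(C)\ltimes(P\times\RR).
\]
The second groupoid is Hausdorff. By Prop.~\ref{novc}, $B'$ is integrable and $\cG(C')\to\cG(B')$ is injective. Hence $\cG(C)\to\cG(B)$ is injective.

The cocycle $\psi$ vanishes on $N_x(B)$, so $N_x(B)\subset N_{(x,0)}(B')$. Thus $B$ is integrable by the criterion of \cite{CF}. Lemmas~\ref{descent} and~\ref{moment} finish the proof.
\end{proof}

\begin{remark}
For a free Poisson action of $S^1$ on $M$, Section~\ref{vanishing} applies directly to $T^*M/S^1$ and the cocycle $\xi\mapsto\xi(E)$, whose kernel is $T^*(M/S^1)$. By Lemma~\ref{descent} and Thm.~\ref{kernel}, the obstruction groups $K_m$ of \cite[Thm.~1.2]{FOR} are the fibers of $\cV$. If $\Gs(M/S^1)$ is a Hausdorff Lie groupoid, then they vanish and $M$ is integrable.
\end{remark}

\subsection{Examples}\label{examples}

All our examples are Poisson manifolds of the following kind. Let $z:P\to\RR$ be a submersion with connected fibers, and let $\omega$ be a $2$-form which is symplectic on each fiber. Write $d\omega=dz\wedge\omega'$. The Dirac structure $L$ is spanned by $dz$ and by the sections $\hat X=X\oplus i_X\omega$ with $X(z)=0$. The section $dz$ is central, $\Upsilon=\rho^*\omega$, and
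\[
[\hat X_1,\hat X_2]=\widehat{[X_1,X_2]}+\omega'(X_1,X_2)\,dz .
\]
So the monodromy groups of $L$ and $L^c$ consist, respectively, of the elements
\begin{equation}\label{monodromy}
\Big(\int_S\omega'\Big)dz\qquad\text{and}\qquad\Big(0,\ \Big(\int_S\omega'\Big)dz,\ \int_S\omega\Big),
\end{equation}
where $S$ runs over the spheres in the leaf. The section $w=(0,dz,z)$ is central in $L^c$.

Put $k=\beta(dz)=A(z)$ and $b(X)=\beta(\hat X)$. Equation \eqref{preq} says that $k$ is a function of $z$, and that
\begin{equation}\label{leafwise}
\Omega=\omega-k(z)\,\omega'+db\qquad\text{on each leaf.}
\end{equation}
Hence every prequantization satisfies
\begin{equation}\label{integral}
\int_S\omega-k(z)\int_S\omega'\in\ZZ
\end{equation}
for all closed oriented surfaces $S$ in a leaf. If $\omega=z\eta$ with $\eta$ closed, then we can take $\omega'=\eta$, and $(\Omega,k,b)=(0,z,0)$ is a prequantization.

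The first two examples are open subsets of $P_0=T^2\times(0,1)$, where $T^2=\RR^2/\ZZ^2$ and $\omega=z\,dx\wedge dy$. On $P_0$ the sections $\hat\partial_x,\hat\partial_y,w,\zeta$ frame $L^c$, and their only non-zero bracket is $[\hat\partial_x,\hat\partial_y]=w$. So
\[
\Gs(P_0)=H\ltimes P_0,\qquad \Gc(P_0)=(H\times\RR)\ltimes P_0,
\]
where $H\cong\RR^3$ is the Heisenberg group, acting through translations of $T^2$.

Let $P$ be obtained from $P_0$ by removing the circle $\{x=0\}$, or a point, from the leaf $z=\frac12$. For any prequantization of $P$, \eqref{integral} gives $z-k(z)\in\ZZ$ for $z\ne\frac12$. By continuity $k=z-n$ with $n\in\ZZ$, so $k$ has no zeros. Thus $P$ is a single transverse orbit, with $\lambda=-dz/k$. The level sets of $h_P$ are the preimages of the leaves $F$ in $\tilde P$. Their components correspond to the cosets of the image of $\pi_1(F)$ in $\pi_1(P)$.

\begin{ep}[The reduction is never source connected]
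Remove the circle. The identity components of $\Gs(P_0)|_P$ and $\Gc(P_0)|_P$ have contractible source fibers. So they are $\Gs(P)$ and $\Gc(P)$, and both are Hausdorff. By Thm.~\ref{haus} every prequantization of $P$ is integrable.

The leaf $z=\frac12$ is an annulus. The image of its fundamental group has infinite index in $\pi_1(P)$, because $\pi_1(P)$ surjects onto $\pi_1(T^2)$. So for every prequantization, the source fibers of $\Gc(Q)/\!/_0S^1$ over this leaf have infinitely many components. Thus identity components cannot be omitted in Thm.~\ref{haus}.
\end{ep}

\begin{ep}[The reduction is source connected but not s.s.c.]
Remove a point. Then $P$ is integrable, being open in $P_0$. The prequantization $(0,z,0)$ is integrable too, since it extends to $P_0$, where Thm.~\ref{haus} applies. The fundamental group of each leaf surjects onto $\pi_1(P)=\ZZ^2$, so $\Gr$ is source connected whenever it exists.

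Fix any prequantization, and let $\gamma$ be a small circle around the puncture in the leaf $z=\frac12$. For small $t\neq0$ the loop $\phi_t\gamma$ is contractible in a torus leaf. So it lifts to a loop in a source fiber of $\Gs(P)$, which means that it is the base of a null-homotopic $L$-loop $a$. The element $[\Phi_{-t}a]\in\cV_s$ is not a unit, because $\gamma$ is not contractible in its leaf. So $\cV_s$ is non-trivial, and by Lemma~\ref{chi} so is $\cV_c$. Hence for no integrable prequantization is $\Gr$ isomorphic to $\Gc(P)$, and $\chi$ never factors through $\Gr$.
\end{ep}

In the remaining examples $\omega_0$ is an area form on $S^2$ of total area $1$, and $p\in S^2$.

\begin{ep}[No prequantization is integrable]\label{nonint}
Let $P=(S^2\times(0,1))\setminus\{(p,\frac12)\}$. Choose an oriented stereographic coordinate $y\in\RR^2$ centered at $p$, and a non-negative compactly supported $2$-form on $\RR^2$ with integral $\sqrt2-1$. Let $\eta_1$ be its pullback by $y/(z-\frac12)$ on $\{z>\frac12\}$, extended by zero. The support of $\eta_1$ lies in a cone with vertex at the removed point, so $\eta_1$ is smooth and closed on $P$.

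The closed form $\eta=\omega_0+\eta_1$ is positive on the leaves. Its integral over a leaf is $1$ for $z<\frac12$ and $\sqrt2$ for $z>\frac12$. With $\omega=z\eta$, the Poisson manifold $P$ is prequantizable. It is integrable, because by \eqref{monodromy} its monodromy groups are $\ZZ\,dz$, $0$ and $\sqrt2\,\ZZ\,dz$.

Take any prequantization. By \eqref{integral}, the continuous function $z-k(z)$ takes values in $\ZZ$ for $z<\frac12$ and in $\ZZ/\sqrt2$ for $z>\frac12$. So $k=z$. Thus $B$ is transitive, and by \eqref{derivation} $w$ is central in $B$.

Suppose that $B$ is integrable. The flow of $w^R$ commutes with the flows of all right invariant vector fields, so $g\exp(rw_x)g^{-1}=\exp(rw_{x'})$ for each arrow $g:x\to x'$ of $\cG(B)$. Hence the discrete group $\{r\in\RR:\exp(rw_x)=1_x\}$ does not depend on $x$. By \eqref{monodromy} it contains both $1$ and $\sqrt2$, which is impossible. So $\bL$ is not integrable.
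\end{ep}

\begin{ep}[A Hausdorff symplectic groupoid which is not s.s.c.\ does not suffice]
Choose a smooth function $V$ on $(0,1)$ with $V'>0$, with $V=z$ for $z\le\frac13$, and with $V=\sqrt2\,z$ for $z\ge\frac23$. On $P_1=T^2\times S^2\times(0,1)$ take $\omega=z\,dx\wedge dy+V(z)\,\omega_0$, so that $\omega'=dx\wedge dy+V'(z)\,\omega_0$.

Consider the product of $H\ltimes T^2$, the gauge groupoid of the Hopf bundle, and the unit groupoid of $(0,1)$. It contains a central bundle of groups $\RR\times S^1$. Divide it by the subgroups $\{(r,-r/V'(z)):r\in\RR\}$. This is a quotient by a free and proper $\RR$-action, so it is Hausdorff. It integrates $L$ and has source fibers $\RR^2\times S^3$, so it is $\Gs(P_1)$. Its restriction to
\[
P=P_1\setminus\big(T^2\times\{p\}\times[\tfrac13,\tfrac23]\big)
\]
is a Hausdorff symplectic groupoid of $P$.

Write $\omega_0=d\nu$ on $S^2\setminus\{p\}$. The form $b=(zV'-V)\nu$ is smooth on $P$, and $(0,z,b)$ solves \eqref{leafwise}. So $P$ is prequantizable. For any prequantization, \eqref{integral} on the tori gives $k=z-n$ with $n\in\ZZ$, and on the spheres with $z>\frac23$ it gives $n=0$. The last paragraph of Example~\ref{nonint} now applies unchanged. So no prequantization of $P$ is integrable.
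\end{ep}

\begin{ep}[$Q$ is integrable but $P$ is not]
Take the well-known example $P=S^2\times\RR$ with $\omega=(1+z^2)\,\omega_0$. By \eqref{monodromy}, $L^c$ is integrable and $L$ is not. The data $(\Omega,k,b)=(\omega_0,z/2,0)$ solve \eqref{leafwise}, and $A=\frac z2\partial_z$ is complete. By Thm.~\ref{complete}, $\bL$ is integrable and $\Gc(Q)/\!/_0S^1\cong\Gc(P)$. So the criterion in Thm.~\ref{main} has to be stated with $L^c$ rather than $L$.
\end{ep}

\appendix
\section{Invariant vector fields on precontact groupoids}\label{app}

The s.s.c.\ groupoid $\Gamma$ of an integrable Jacobi-Dirac manifold $(Q,\bL)$ is a precontact groupoid \cite{IW}. It carries a positive multiplicative function $f_\Gamma$ and a $1$-form $\theta_\Gamma$ with
\[
m^*\theta_\Gamma=(\mathrm{pr}_2^*f_\Gamma)\,\mathrm{pr}_1^*\theta_\Gamma+\mathrm{pr}_2^*\theta_\Gamma ,
\]
where $m$ is the multiplication. We use the conventions of \cite[Lemma~A.1]{ZZ}, by which the Lie algebroid $\ker\bs_*|_Q$ is identified with $\bL$ through
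\begin{equation}\label{ident}
v\mapsto(\bt_*v,df_\Gamma(v))\oplus\big(-i_vd\theta_\Gamma|_{TQ},\theta_\Gamma(v)\big).
\end{equation}

\begin{lemma}\label{IM}
For every section $v=(X,f)\oplus(\xi,g)$ of $\bL$,
\begin{equation}\label{eqIM}
v^R(f_\Gamma)=f_\Gamma\,\bt^*f,\qquad \theta_\Gamma(v^R)=f_\Gamma\,\bt^*g,\qquad \cL_{v^R}\theta_\Gamma=f_\Gamma\,\bt^*(dg-\xi).
\end{equation}
The pullbacks of $f_\Gamma$ and $\theta_\Gamma$ to the units are $1$ and $0$. These properties determine $f_\Gamma$ and $\theta_\Gamma$.
\end{lemma}

\begin{proof}
The pullbacks to the units follow from multiplicativity. So do the first two equations, using \eqref{ident} and $v^R=m_*(v,0)$. The local flow of $v^R$ is left multiplication by local bisections $b_r$, and it pulls $\theta_\Gamma$ back to $\theta_\Gamma+f_\Gamma\,\bt^*b_r^*\theta_\Gamma$. By Cartan's formula and \eqref{ident}, the derivative of $b_r^*\theta_\Gamma$ at $r=0$ is $dg-\xi$. This proves the third equation.

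Since the source fibers are connected, the first equation determines $f_\Gamma$ from its values on the units. The difference of two solutions of the other two equations is the pullback of a form by $\bs$. It vanishes if its pullback to the units does.
\end{proof}

\end{document}
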